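\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sc}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the general indecomposable representation of a quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
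The indecomposable representations belonging to a non-Schurian root lie in a proper closed subset of the representation space. We locate their largest family for every quiver without oriented cycles, in characteristic zero. Unless the root is a proper multiple of an isotropic root, the general indecomposable is an iterated general extension of simple representations. If the Tits form is negative, it determines, and is determined by, a general representation of a Schur root in the same Weyl group orbit. Hence Schofield's birational classification also holds for non-Schurian roots. We deduce normal forms with the least possible number of non-zero entries, and Ringel's tree module conjecture for quivers in which adjacent vertices are joined by at least two arrows.
\end{abstract}
\maketitle

\section{Introduction}
\noindent By Kac's theorem \cite{kac1,kac2}, the indecomposable representations of a quiver occur exactly in the dimensions which are positive roots, and those of a root $\gamma$ depend on $1-\Sc{\gamma}{\gamma}$ parameters. Only one irreducible family has this many parameters. We call its general member the \emph{general indecomposable}. For a Schur root it is the general point of the representation space, and Schofield's work \cite{sch1,sch2} describes it in detail, including the birational type of its moduli space. For the other roots, Kac's proof counts points over finite fields and does not say where the indecomposables are.

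Several constructions reach some non-Schurian roots. Ringel's reflection functor \cite{rin1} forms universal extensions with an exceptional representation, but Wiedemann \cite{wie} found a real root which it misses. Weist \cite{wei2} proves two more general gluing theorems and asks for which roots they yield at least one indecomposable. Franzen and Weist \cite{fw} treat certain non-Schurian roots of quivers with three vertices. Kinser and Weist \cite{kw} glue affine spaces of indecomposables, with a view to Kac's conjecture on cell decompositions \cite{kac3}. These methods need hypotheses on the homomorphisms between the pieces. In another direction, Crawley-Boevey \cite{cb} shows that the indecomposables of an indivisible root are the restrictions of modules over a deformed preprojective algebra. This applies uniformly, but it does not show how they are built from smaller representations. So the following question remains.

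\begin{que}\label{q1}
Can the general indecomposable of an arbitrary root be glued from general representations of Schur roots?
\end{que}

Our main result, Theorem \ref{main}, answers it affirmatively. Suppose that $\Sc{\gamma}{\gamma}<0$. Then there is a Schur root in the Weyl group orbit of $\gamma$ with the following property. Start with a general representation of this Schur root, and repeatedly form a general extension with copies of a simple representation, placed at the top or at the bottom in a suitable order. The result is the general indecomposable of dimension $\gamma$, and the construction neither creates nor loses parameters. For real and for indivisible isotropic roots, the general indecomposable is an iterated general extension of simple representations alone. The proper multiples of isotropic roots are reached by self-extensions.

It follows that, for $\Sc{\gamma}{\gamma}<0$, the parameter space of the general indecomposable is birational to a space of tuples of matrices up to conjugation (Corollary \ref{birat}). For indivisible $\gamma$ it is rational, as Kac's conjecture predicts. The theorem also bears on a second question, taken from \cite[Section 2.5]{wei2}.

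\begin{que}\label{q2}
Which indecomposables of dimension $\gamma$ can be written with at most $\sum_i\gamma_i-\Sc{\gamma}{\gamma}$ non-zero matrix entries?
\end{que}

In the fourth section we show that the general indecomposable needs exactly this number, unless $\gamma$ is a proper multiple of an isotropic root. Ringel conjectured that every root has an indecomposable tree module, and that every imaginary root has more than one \cite[Problem 9]{rin3}. For Schur roots see \cite{rin2,wei1}. We prove both assertions for all quivers in which no two vertices are joined by exactly one arrow. We do not prove the conjecture for the imaginary roots of the remaining quivers, and the last section explains the obstacle.

The proof of the main result removes simple representations from the general indecomposable for as long as the preprojective algebra permits, and shows that the remainder is general. The removal step resembles the geometric crystal operators of \cite{ks}. We first work with large multiples of the root. There we use a divisibility argument with division algebras, in the spirit of \cite[Section 3]{sch2} and of the regularity lemma of \cite{iqs}. Iterated general extensions of simple representations were studied by Reineke \cite{rei}, and the normal forms come from Belitskii's algorithm \cite{bel,ser}.

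\section{Recollection and Notation}
\subsection{Representations of quivers}
Let $k$ be an algebraically closed field of characteristic zero. Let $Q$ be a finite connected quiver without oriented cycles, with arrows $a:ta\to ha$. The simple representation at a vertex $i$ is $S_i$, and its dimension vector is $e_i$. We write $\Rep_\beta$ for the space of representations of dimension $\beta$, $G_\beta$ for the base change group, and $|\beta|=\sum_i\beta_i$. The complex
\[C(M,N):\qquad \bigoplus_i\Hom_k(M_i,N_i)\longrightarrow\bigoplus_a\Hom_k(M_{ta},N_{ha}),\qquad f\mapsto (N_af_{ta}-f_{ha}M_a)_a,\]
has kernel $\Hom(M,N)$ and cokernel $\Ext(M,N)$. Its Euler characteristic is the Euler form $\Sc{-}{-}$, whose symmetrization is $(-,-)$. We put $\hom=\dim\Hom$, $q(\beta)=\Sc{\beta}{\beta}$ and $p(\beta)=1-q(\beta)$. The \emph{number of parameters} of an irreducible variety with a group action is the codimension of a general orbit.

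We use the following facts from \cite{kac1,kac2}. All roots are taken to be positive. A family of indecomposables of dimension $\gamma$ has at most $p(\gamma)$ parameters, and a real root has exactly one indecomposable. The fundamental domain $F(Q)$ consists of the non-zero dimension vectors $\gamma$ with connected support and $(\gamma,e_i)\le0$ for all $i$. The imaginary roots are the Weyl group translates of its elements, and $\gamma_0$ denotes the element of $F(Q)$ conjugate to $\gamma$. In particular $(\gamma,\gamma')\le 0$ for any two imaginary roots, and every root is a multiple of an indivisible root. An element of $F(Q)$ with $q<0$ is a Schur root. The next lemma is also due to Kac.

\begin{lem}\label{kac}
Let $\gamma\in F(Q)$ and let $b$ be a real vector with $0\le b\le\gamma$. Then $(b,\gamma-b)\le0$. Equality implies $b=t\gamma$ with $t(1-t)q(\gamma)=0$.
\end{lem}
\begin{proof}
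Write $b_i=t_i\gamma_i$ on the support of $\gamma$. Then
\[(b,\gamma-b)=\sum_it_i(1-t_i)\gamma_i(\gamma,e_i)-\sum_a\gamma_{ta}\gamma_{ha}(t_{ta}-t_{ha})^2.\qedhere\]
\end{proof}

\subsection{Deformed preprojective algebras}
Let $\Omega(M,N)$ be the space of tuples $c=(c_a:M_{ha}\to N_{ta})_a$ such that $\sum_{ha=i}N_ac_a=\sum_{ta=i}c_aM_a$ for all $i$. It is dual to $\Ext(N,M)$ under the pairing $\tr(c\eta)=\sum_a\tr(c_a\eta_a)$. Its elements can be composed with homomorphisms on either side. The \emph{image} of $c$ is the sum of the images of the $c_a$.

For $\lambda\in k^{Q_0}$, a module over the deformed preprojective algebra $\Pi^\lambda$ of \cite{cbh} is a pair $X=(M,y)$ with $y_a:M_{ha}\to M_{ta}$ and
\[\sum_{ha=i}M_ay_a-\sum_{ta=i}y_aM_a=\lambda_i\qquad\text{for all }i.\]
We call $y$ a \emph{lift} of $M$. If lifts exist, they form a coset of $\Omega(M,M)$. For two modules $X=(M,y)$ and $X'=(M',y')$ there is a linear map
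\[D:\Hom(M,M')\to\Omega(M,M'),\qquad Df=fy-y'f,\]
with kernel $\Hom_{\Pi^\lambda}(X,X')$. A class $\eta\in\Ext(M',M)$ comes from an extension of $X'$ by $X$ if and only if it is orthogonal to the image of $D$. Indeed, the off-diagonal block of the defining equation is solvable exactly when $\eta y'-y\eta$ is orthogonal to $\Hom(M,M')$.

We call $\lambda$ \emph{generic for} $\gamma$ if the integer vectors $\beta$ with $\lambda\cdot\beta=0$ are exactly those proportional to $\gamma$. The following is a special case of \cite[Theorems 3.3 and 1.2]{cb}.

\begin{thm}\label{cb}
Let $\gamma$ be a root and let $\lambda$ be generic for $\gamma$.
\begin{enumerate}
\item A representation has a lift if and only if the dimension vectors of all its direct summands are proportional to $\gamma$.
\item Suppose that $\gamma$ is not a proper multiple of an isotropic root. Then the scheme $\X_\gamma$ of $\Pi^\lambda$-modules of dimension $\gamma$ is reduced and irreducible of dimension $\dim G_\gamma-1+2p(\gamma)$, and its general member is simple.
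\end{enumerate}
\end{thm}

The hypothesis of \cite[Theorem 1.2]{cb} is that $p(\gamma)>\sum_jp(\gamma_j)$ for every proper decomposition of $\gamma$ into roots proportional to $\gamma$. It is immediate in the situation of (2). In that situation we let $\cS_\gamma$ be the closure of the image of $\X_\gamma$ in $\Rep_\gamma$. The next lemma shows that its general member is the general indecomposable.

\begin{lem}\label{top}
The set $\cS_\gamma$ is the unique closed irreducible $G_\gamma$-stable subset of $\Rep_\gamma$ which has $p(\gamma)$ parameters and whose general member is indecomposable.
\end{lem}
\begin{proof}
Let $\cS$ be closed, irreducible and $G_\gamma$-stable with $u$ parameters, and suppose that its general member $M$ has a lift. The lifts of the general members form a set of dimension $\dim\cS+\dim\Ext(M,M)=\dim G_\gamma-1+p(\gamma)+u$. This set is dense in $\X_\gamma$ if and only if $u=p(\gamma)$. By the inequality above, a family of decomposable representations with lifts has fewer parameters.
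\end{proof}

For $c\in\Omega(M,M)$ the pair $(M,c)$ is a $\Pi^0$-module. Let $\nu(M,c)$ be the sum of the dimension vectors of its composition factors other than the $S_i$. It can only decrease under specialization.

\begin{lem}\label{bound}
Let $M$ be indecomposable, and suppose that its dimension vector $\gamma$ is imaginary. Then $\nu(M^r,c)\le r\gamma_0$ for all $r\ge1$ and all $c\in\Omega(M^r,M^r)$.
\end{lem}
\begin{proof}
Choose $\lambda$ generic for $\gamma$ and a lift $y$ of $M^r$. Then $V=(M^r,c+zy)$ is a $\Pi^{z\lambda}$-module which is free over $k[z]$. We apply the reflection functors of \cite[Section 5]{cbh} over this ring.

Let $V_\oplus$ be the sum of the spaces adjacent to $i$, one for each arrow. The equation at $i$ has the form $\pi\iota=z\lambda_i$ with $\iota:V_i\to V_\oplus$ and $\pi:V_\oplus\to V_i$. Here $\lambda_i\neq0$. Replace $V_i$ by $\ker\pi$, $\iota$ by the inclusion, and $\pi$ by $\iota\pi-z\lambda_i$. This gives a module of rank $rs_i(\gamma)$ for the reflected parameter.

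Modulo $z$, the composite $\iota\pi$ is unchanged. Hence the two reductions have the same restriction to $\epsilon\Pi^0\epsilon$, where $\epsilon$ is the sum of the idempotents of the vertices other than $i$. So they have the same composition factors apart from $S_i$. After finitely many reflections the rank is $r\gamma_0$.
\end{proof}

\begin{lem}\label{div}
Let $\alpha$ be a root with $q(\alpha)<0$, and put $\X=\X_{n\alpha}$ and $G=G_{n\alpha}$.
\begin{enumerate}
\item If the scalars act with weight $1$ on a $G$-equivariant vector bundle over a dense open subset of $\X$, then its rank is divisible by $n$.
\item If they act with weights $(-1,1)$ on a $G\times G$-equivariant vector bundle over a dense open subset of $\X\times\X$, then its rank is divisible by $n^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K=k(u_1,v_1,u_2,v_2)$ and let $\Delta_j=(u_j,v_j)$ be the symbol algebra of degree $n$. Then $\Delta_1$, $\Delta_2$ and $\Delta_1^{\rm op}\otimes_K\Delta_2$ are division algebras. Consider a $\Pi^\lambda$-module of dimension $\alpha$ in the category of $\Delta_j$-vector spaces. Over $\bar K$ it becomes $X\otimes\bar K^n$ with $X\in\X(\bar K)$.

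The points $X$ obtained in this way meet every non-empty $G$-stable open subset of $\X_{\bar K}$. To see this we may assume $\alpha\in F(Q)$, because the reflection functors are defined over $\Delta_j$ and match the $G$-stable open subsets \cite[Section 2]{cb}. The representations of $Q$ over $\Delta_j$ are a $K$-form of the vector space $\Rep_{n\alpha}$, so they are dense. Over the Schur representations, $\X$ is an affine bundle, and its fibre over a point of this $K$-form is an affine space defined over $K$. This proves the claim, and the claim for pairs follows.

For a bundle $\mathcal V$ as in (1), the Galois action on $X\otimes\bar K^n$ induces one on $\mathcal V_X\otimes\bar K^n$. The invariants form a $\Delta_j$-module of $K$-dimension $n\operatorname{rk}\mathcal V$, so $n$ divides $\operatorname{rk}\mathcal V$. Part (2) follows in the same way with $\Delta_1^{\rm op}\otimes\Delta_2$.
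\end{proof}

\subsection{Flags and general extensions}
A \emph{type} is a sequence $d=(d_1,\dots,d_\ell)$ of dimension vectors, say with sum $\beta$. Fix a flag of graded subspaces of $k^\beta$ whose layers have these dimensions. Let $\Rep_d\subseteq\Rep_\beta$ be the linear space of representations which preserve it, and let $P_d\subseteq G_\beta$ be its stabilizer. A general point of $\Rep_d$ is an iterated general extension of general representations of dimensions $d_1,\dots,d_\ell$. The fibre of the proper map
\[\pi_d:G_\beta\times^{P_d}\Rep_d\to\Rep_\beta\]
over $M$ consists of the flags of subrepresentations of $M$ of type $d$.

For two representations with flags of length $\ell$, the maps which respect the flags form a subcomplex $C_F(M,N)$ of $C(M,N)$. We denote its cohomology by $\Hom_F$ and $\Ext_F$. With $T=H^0(C/C_F)$ there is an exact sequence
\begin{equation}\label{les}
0\to\Hom_F(M,N)\to\Hom(M,N)\to T(M,N)\to\Ext_F(M,N)\to\Ext(M,N).
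\end{equation}
The space $T(M,M)$ is the tangent space to the fibre of $\pi_d$, and $\Ext_F(M,M)$ is the normal space to the $P_d$-orbit of $M$. If $M$ has only finitely many flags of type $d$, they are fixed by the connected group $\operatorname{Aut}(M)$. Then every direct sum decomposition of $M$ is compatible with them.

\begin{lem}\label{scale}
Let $n\ge1$.
\begin{enumerate}
\item If a fixed representation with a flag is a direct summand of the general member of $\Rep_d$, then it is one of the general member of $\Rep_{nd}$.
\item If the general non-empty fibre of $\pi_d$ has dimension $t$, then that of $\pi_{nd}$ has dimension at least $n^2t$. If the former has more than one point, so has the latter.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x+U$ be an affine subspace of $\Rep_d$ such that $P_d\times(x+U)\to\Rep_d$ is dominant. The differential is surjective at some point $(1,x')$. Tensoring it with $\Mat_n$ shows that $P_{nd}\times(x\otimes1+U\otimes\Mat_n)\to\Rep_{nd}$ is dominant. This proves (1).

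For (2), note that $P_d$ has finitely many orbits on flags of graded subspaces. Take a flag in one of them, with stabilizer $P'$, and let $U\subseteq\Rep_d$ be the subspace preserving it. The pairs consisting of a point of $\Rep_d$ and a flag of subrepresentations in this orbit form the variety $P_d\times^{P_d\cap P'}U$. If it dominates $\Rep_d$, then the same holds after tensoring both flags with $k^n$, and all dimensions are multiplied by $n^2$.
\end{proof}

\subsection{Coefficient quivers}
The coefficient quiver of a point of $\Rep_\beta$ has one vertex for each basis vector and one arrow for each non-zero matrix entry. It is connected if the representation is indecomposable. Let $m(M)$ be its least number of arrows over all bases of $M$. An indecomposable $M$ is a \emph{tree module} if $m(M)=|\beta|-1$. The following lemma counts the entries produced by Belitskii's algorithm \cite{bel,ser}.

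\begin{lem}\label{sparse}
Let $d$ be a type with sum $\beta\ne0$. A $P_d$-orbit of codimension $u$ in $\Rep_d$ contains a point with at most $|\beta|-1+u$ non-zero entries.
\end{lem}
\begin{proof}
We consider the following more general data.
\begin{itemize}
\item The basis is divided into ordered strips, which cut the matrices into blocks. The strips are grouped into classes, and those in class $v$ have the same size $n_v$.
\item $H=H_0\oplus J$ is an algebra of graded linear maps. Here $H_0=\prod_v\Mat_{n_v}$ acts on all strips of a class simultaneously, and $J$ is a strictly block upper triangular ideal.
\item $E\subseteq\Rep_\beta$ is an $H$-bimodule which is a sum of blocks.
\item $x\in\Rep_\beta$ vanishes on these blocks, commutes with $H_0$, and satisfies $[H,x]\subseteq E$.
\end{itemize}
We claim that an $H^\times$-orbit of codimension $u$ in $x+E$ contains a point with at most $\sum n_v-1+u$ non-zero entries in $E$. The lemma is the case $x=0$, $E=\Rep_d$, $H^\times=P_d$.

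We use induction on $\dim E$. In one of the matrices, let $B$ be the leftmost of the lowest blocks of $E$, and let $E'$ be the sum of the other blocks of $E$. Then $JE+EJ\subseteq E'$. We bring the entry in $B$ to a normal form $b$, and pass to $x+b$, $E'$ and $H'=\{h\in H\mid[h,x+b]\in E'\}$. The codimension $u$ is the sum of the codimension of the orbit of $b$ and that of the new orbit. The map $J\to E/E'$, $h\mapsto[h,x]$, is a map of $H_0$-bimodules, so it is surjective or zero.

If it is surjective, then $1+J$ acts transitively on $B$. We take $b=0$, and $H_0$ is unchanged.

If it is zero, then $H^\times$ acts on $B$ through $H_0^\times$, and $H'$ is the sum of $J$ and the commutant of $b$ in $H_0$. If the rows and columns of $B$ belong to different classes, we take for $b$ the normal form of a matrix of rank $r$. It has $r$ non-zero entries, and the sizes $n_v,n_w$ are replaced by $n_v-r,r,n_w-r$. If they belong to the same class $v$, we take the Jordan form. Then $n_v$ is replaced by the multiplicities of the Jordan blocks, so $\sum n_v$ drops by the number of off-diagonal ones. There are at most $n_v$ diagonal entries, and the conjugacy class has codimension at least $n_v$. In both cases $H'$ has the required form for the subdivided strips, suitably ordered.
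\end{proof}

\section{Recursive construction of the general indecomposable}
\noindent In this section $\alpha$ is an indivisible root and $\lambda$ is generic for $\alpha$. We call $n$ the \emph{level} of a module in $\X_{n\alpha}$. If $q(\alpha)\ge0$, only level $1$ is used.

Let $\K$ be an algebraically closed field of infinite transcendence degree over $k$. A tuple $(X_1,\dots,X_r)$ of $\K$-points is \emph{generic} if it is a generic point of $\X_{n\alpha}^r$ over $k$. We write $X_l=(M_l,y_l)$. A \emph{family} $A$ assigns to every generic $X=(M,y)$ a subquotient $A(X)$ of $M$, compatibly with $\operatorname{Aut}(\K/k)$ and $G_{n\alpha}(k)$. It therefore extends to an equivariant bundle over a dense open subset of $\X_{n\alpha}$. We write $A_l=A(X_l)$.

\subsection{Removing simple representations}
Let $A$ be a family and $i$ a vertex. Define a subfamily $A^\flat$ which agrees with $A$ away from $i$. The space $A^\flat(X)_i$ is spanned by the images of the arrows ending at $i$ and by the $i$-components of the images of all $c\in\Omega(A(X'),A(X))$, where $(X,X')$ is generic. Then $A/A^\flat=S_i^r$ for some $r\ge0$. We call the passage from $A$ to $A^\flat$ a \emph{top step}. Dually, a \emph{socle step} divides $A(X)$ by the subspace of $A(X)_i$ which is killed by all arrows and by all $c\in\Omega(A(X),A(X'))$. We give the arguments for top steps. Those for socle steps follow by passing to the opposite quiver.

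The span obtained from $X_2,\dots,X_{t+1}$, for $(X,X_2,\dots,X_{t+1})$ generic, has a dimension which depends only on $t$. Once this dimension fails to grow, it stays constant. Hence any such tuple with $t=n|\alpha|$ gives all of $A^\flat(X)$. In particular, the auxiliary modules can always be chosen generic with respect to finitely many given ones. We call such modules \emph{fresh}.

Every $c\in\Omega(A_2,A_1)$ has its image in $A_1^\flat$ and induces an element $c^\flat\in\Omega(A_2^\flat,A_1^\flat)$.

\begin{lem}\label{peel}
Let $(X_1,X_2)$ be generic.
\begin{enumerate}
\item We have $\Hom(A_1^\flat,A_2)=\Hom(A_1^\flat,A_2^\flat)$, and the connecting map from this space to $\Ext(S_i^r,A_2)$ is surjective. In particular
\[\hom(A_1,A_2)=\hom(A_1^\flat,A_2^\flat)+r\Sc{e_i}{\underline{\dim}A}.\]
\item The space $\Omega(A_2^\flat,A_1^\flat)$ is spanned by the $c^\flat$ with $c\in\Omega(A_2,A_1)$, together with the $c^\flat f$ with $f\in\Hom(A_2^\flat,A_3^\flat)$, $c\in\Omega(A_3,A_1)$ and $X_3$ fresh.
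\end{enumerate}
\end{lem}
\begin{proof}
If $f:A_1^\flat\to A_2$ and $c\in\Omega(A_3,A_1)$ with $X_3$ fresh, then $fc\in\Omega(A_3,A_2)$. Hence $f$ maps into $A_2^\flat$. The map $\Ext(S_i^r,A_2)\to\Ext(A_1,A_2)$ is dual to $\Omega(A_2,A_1)\to\Omega(A_2,S_i^r)$, which is zero by definition. This gives (1).

Let $\eta\in\Ext(A_1^\flat,A_2^\flat)$ be orthogonal to the elements listed in (2). Orthogonality to the $c^\flat$ means that $\eta$ vanishes in $\Ext(A_1^\flat,A_2)$. Thus $\eta=\xi\varphi$, where $\varphi:A_1^\flat\to S_i^r$ and $\xi\in\Ext(S_i^r,A_2^\flat)$ is the class of $A_2$. Orthogonality to the $c^\flat f$ means that $\varphi c\in\Omega(A_3,S_i^r)$ is orthogonal to all $f\xi$. By (1) these fill $\Ext(S_i^r,A_3)$, so $\varphi c=0$ for all $c$. Since $\varphi$ also kills the images of the arrows, $\varphi=0$.
\end{proof}

Starting from $A^0(X)=M$, we perform non-trivial top and socle steps, in any order, until none is left. This gives families $A^0,A^1,\dots$. We call the last one the \emph{core} and denote it by $R$. The steps define a flag on $M$ whose layers are $R$ and powers of simple representations. By construction, $R(X)$ is generated by the images of the spaces $\Omega(R(X'),R(X))$. Moreover, no non-zero vector of $R(X)$ is killed by all arrows and by all spaces $\Omega(R(X),R(X'))$.

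If $q(\alpha)\ge0$, put $\cL=\{1\}$. If $q(\alpha)<0$, carry out the procedure at each of the levels $n=1!,2!,3!,\dots$. By Lemma \ref{div}, the type of the flag is divisible by $n$, and $\hom(M_1,M_2)$ is divisible by $n^2$. The quotients take only finitely many values, so they are constant on an infinite set $\cL$ of these levels. In both cases we obtain a type $d$ with sum $\alpha$ and an integer $\kappa$ such that, for $n\in\cL$,
\[\text{the flag has type }nd,\qquad\hom(M_1,M_2)=n^2\kappa.\]
We denote by $\rho$ the entry of $d$ with $\underline{\dim}R=n\rho$.

Suppose that $q(\alpha)<0$. We compare two levels $n<m=sn$ in $\cL$, and mark the objects of level $m$ with a tilde. Lemma \ref{peel}(1) gives
\begin{equation}\label{prop}
\hom(\tilde A^j_1,\tilde A^j_2)=s^2\hom(A^j_1,A^j_2)\qquad\text{for all }j.
\end{equation}
Flags or subspaces attached to the generic points of $\X_{m\alpha}$ have \emph{limits} at every $\K$-point of $\X_{m\alpha}$. By this we mean the points above it in the closure of their graph.

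\begin{lem}\label{exact}
Let $(X_1,\dots,X_s)$ be generic of level $n$, and let $Y$ be an extension of $X_1$ by $X_2$. Every limit of the flag of level $m$ at $Y\oplus X_3\oplus\dots\oplus X_s$ is the direct sum of the flags of $M_3,\dots,M_s$ and of a flag on $Y$. The latter depends only on $Y$, and its subquotients give exact sequences
\[0\to A_2^j\to Y^j\to A_1^j\to0.\]
If $(X_1,X_2,X')$ is generic, these stay exact under $\Hom(A^j(X'),-)$ and $\Hom(-,A^j(X'))$.
\end{lem}
\begin{proof}
Suppose that, for all $Y$, every limit of $\tilde A^j$ is $V=Y^j\oplus A_3^j\oplus\dots\oplus A_s^j$. Let $L$ be a sum of $s$ representations $A^j(X')$ with fresh $X'$. By the split case, $L$ is a limit of $\tilde A^j$ as well. Semicontinuity and \eqref{prop} show that $\hom(L,V)$ and $\hom(V,L)$ are at least $s^2\hom(A_1^j,A_2^j)$. Left exactness of $\Hom$ gives the opposite inequality. So equality holds, and this is the exactness assertion for $j$.

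Let the next step be a top step, and let $V'\subseteq V$ be a limit of $\tilde A^{j+1}$. The space $\Omega(L,V)$ has the generic dimension, so it is the limit of the spaces $\Omega(\tilde A_2^j,\tilde A_1^j)$. Hence $V'$ contains the images of its elements, and also those of the arrows. The functor $\Omega(L,-)$ is exact on our sequence, because $\Hom(-,L)$ is. Letting $L$ vary, we see that $V'$ contains $A_l^{j+1}$ for $l\ge2$, and that the image of $V'\cap Y^j$ in $A_1^j$ contains $A_1^{j+1}$. Comparing dimensions shows that $V'$ has the asserted form. It also shows that $Y^{j+1}$ is obtained from $Y^j$ by the rule defining a top step, so it depends only on $Y$.
\end{proof}

If $q(\alpha)<0$, let $\cN^j\subseteq\Omega(A_2^j,A_1^j)$ be the annihilator of the classes of all $Y^j$. If $q(\alpha)\ge0$, let $\cN^j$ be the whole space. In both cases the following holds.
\begin{enumerate}
\item[(N1)] The space $\cN^0$ is the image of $D$. If $q(\alpha)<0$, it has codimension $-n^2q(\alpha)$.
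\item[(N2)] For a generic triple, a composite $A_3^j\to A_2^j\to A_1^j$ of a homomorphism and an element of $\Omega$, in either order, lies in $\cN^j$.
\item[(N3)] The induced map $\Omega(A_2^j,A_1^j)/\cN^j\to\Omega(A_2^{j+1},A_1^{j+1})/\cN^{j+1}$ is well defined and bijective.
\end{enumerate}
For (N1), note that $X_1$ and $X_2$ are simple, and are isomorphic only if $\alpha$ is real. This determines $\ker D$, and the Euler form gives the codimension of the image. Property (N2) is dual to the exactness in Lemma \ref{exact}. The pairing of $c$ with $Y^j$ equals that of the induced element with $Y^{j+1}$, so the map in (N3) is well defined and injective. It is surjective by Lemma \ref{peel}(2) and (N2).

\subsection{The core}
A \emph{word} at stage $j$ is a composite of arrow maps and of components $c_a$ of elements $c\in\Omega(A^j(X),A^j(X'))$, where each pair $(X,X')$ is generic. The elements $c$ are its \emph{letters}. The word is \emph{closed} if it starts and ends at the same vertex of the same representation.

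\begin{lem}\label{trace}
A closed word with a letter in $\cN^j$ has trace zero.
\end{lem}
\begin{proof}
First let $j=0$. Let $\tau$ be the function on representations of the double quiver given by the trace of a closed path. Let $(X_1,\dots,X_r)$ be generic and $c_l\in\Omega(M_{l+1},M_l)$, with indices modulo $r$. Denote by $\tau[c_1,\dots,c_r]$ the coefficient of $z_1\cdots z_r$ in
\[\tau\Big(\bigoplus_l M_l,\ \bigoplus_l y_l+\sum_l z_lc_l\Big).\]
We claim that it vanishes if $r\ge2$ and one of the $c_l$ lies in $\cN^0$. We may assume $c_1=Df$ with $f:M_2\to M_1$. The function $\tau$ is invariant under the infinitesimal base change $f$. Applying this at $z_1=0$ and taking the coefficient of $z_2\cdots z_r$ gives
\[\tau[Df,c_2,\dots,c_r]+\tau[fc_2,c_3,\dots,c_r]-\tau[c_2,\dots,c_{r-1},c_rf]=0.\]
For $r\ge3$ the last two terms vanish by (N2) and induction.

For $r=2$ the second term is the derivative of $\tau$ at $X_1$ in the direction $fc_2$. It equals $\tr(fc_2\zeta)$, where $\zeta=\partial\tau/\partial y$. Up to sign, $\zeta$ is the $\Rep_{n\alpha}$-component of the Hamiltonian vector field of $\tau$. This field is tangent to $\X_{n\alpha}$, since $\tau$ is invariant and $\X_{n\alpha}$ is a fibre of the moment map. The function $\hom(M_2,-)$ is constant near $X_1$, so $f$ extends along $\zeta$. That is, $\zeta f=0$ in $\Ext(M_2,M_1)$, and the second term vanishes. The third vanishes in the same way. This proves the claim.

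By specialization, the claim holds whenever cyclically consecutive pairs are generic. Now consider the representation $(\bigoplus M_l,\sum c_l)$ of the double quiver. The trace of a closed path on it is zero unless the number of reversed arrows is a positive multiple $ur$ of $r$. In that case it equals $u^{-1}\tau[c_1,\dots,c_r,\dots,c_1,\dots,c_r]$ with $u$ repetitions, which is zero as well. So every non-trivial closed path acts nilpotently. A closed word with letters $c_1,\dots,c_r$ is a diagonal block of such an operator. This settles $j=0$.

Now pass from $j$ to $j+1$ by a top step. Expand each letter by Lemma \ref{peel}(2), with fresh modules each time. In a term without any $f$, the distinguished letter is induced from $\cN^j$, by (N2) and (N3). In any other term, move each $f$ past the arrow maps to the cyclically preceding letter $c$. Then $fc$ is a letter at stage $j$, and it lies in $\cN^j$ by (N2) and (N3). All letters have their images in the subfamily $A^{j+1}$. So each term has the same trace as a closed word at stage $j$ with a letter in $\cN^j$.
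\end{proof}

Thus, in the algebra generated by the words on $A^j_1\oplus\dots\oplus A^j_r$, the words with a letter in $\cN^j$ span a nilpotent ideal. We write $\cN$ for the space $\cN^j$ of the core. A subfamily $Z\subseteq R$ is \emph{invariant} if all elements of $\Omega(R_2,R_1)$ map $Z_2$ into $Z_1$.

For the next two lemmas let $q(\alpha)<0$. We fix $n\in\cL$ and let $m=sn$ tend to infinity along a subset of $\cL$. For each $m$ let $\tilde Z\subseteq\tilde R$ be an invariant subfamily. Refine the flag of $\tilde M$ by $\tilde Z$. Let $U\subseteq\Omega(\tilde M,\tilde M)$ consist of the elements which preserve the refined flag, and let $U'\subseteq\Omega(\tilde R,\tilde R)$ consist of those which preserve $\tilde Z$.

For a generic pair, every element of $\Omega(\tilde M_2,\tilde M_1)$ respects the refined flags. Specializing $\tilde X_2$ to $\tilde X_1$, and arguing likewise for the cores, we get
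\begin{equation}\label{codim}
\dim U\ge s^2\dim\Omega(M_2,M_1),\qquad\dim U'\ge s^2\dim\Omega(R_2,R_1).
\end{equation}
Specializing $\tilde M$ to $M_1\oplus\dots\oplus M_s$ gives
\begin{equation}\label{end}
\dim\End(\tilde M)\le m^2\kappa+O(m).
\end{equation}
Hence $U$ has codimension $O(m)$ in $\Omega(\tilde M,\tilde M)$.

\begin{lem}\label{rank}
Let $c\in U$ be general. Along a subsequence, one of $\beta'=\nu(\tilde Z,c)$ and $\beta''=\nu(\tilde R/\tilde Z,c)$ equals $m\alpha_0-o(m)$.
\end{lem}
\begin{proof}
Consider the $2$-form $\omega=\sum_a\tr(\mathrm d\tilde M_a\wedge\mathrm dc_a)$ on the variety of pairs $(\tilde X,c)$ with $c\in U$. The directions along $U$ are isotropic. The tangent space of $\X_{m\alpha}$ maps onto a subspace of $\Ext(\tilde M,\tilde M)$ of dimension $p(m\alpha)$, and it is paired with $U$ by the trace. Therefore $\omega$ has generic rank at least $2p(m\alpha)-O(m)$.

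On the other hand, $\omega$ is unchanged by a base change depending on the point, because the moment map vanishes at $(\tilde M,c)$. After a generically finite cover we may therefore assume that $(\tilde M,c)$ is block triangular with simple diagonal blocks. Then $\omega$ is the sum of the forms of the blocks. The simple $\Pi^0$-modules of dimension $\beta$ form a smooth variety with $2p(\beta)$ parameters, so such a block contributes rank at most $2p(\beta)$. Let $\beta_1,\beta_2,\dots$ be the dimension vectors of the blocks other than the $S_i$. We obtain $\sum_jq(\beta_j)\le q(m\alpha)+O(m)$.

For a simple module other than $S_i$, the maps $\iota$ and $\pi$ in the proof of Lemma \ref{bound} are injective and surjective respectively, and $\pi\iota=0$. Hence $(\beta_j,e_i)\le0$ for all $i$, and so $(\beta_j,\beta_l)\le0$. Thus
\[q(\beta')+q(\beta'')\le q(m\alpha_0)+O(m).\]
By Lemma \ref{bound} we have $\beta'+\beta''\le m\alpha_0$. Let $b',b''$ be limits of $\beta'/m$ and $\beta''/m$ along a subsequence. They are not both zero, and
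\[(b',b')+(b'',b'')\le(\alpha_0,\alpha_0)\le(\alpha_0,b')+(\alpha_0,b'').\]
By Lemma \ref{kac}, each of them is $0$ or $\alpha_0$.
\end{proof}

\begin{lem}\label{simple}
For all large $m\in\cL$, the only invariant subfamilies of $\tilde R$ are $0$ and $\tilde R$.
\end{lem}
\begin{proof}
Suppose that $0\ne\tilde Z\ne\tilde R$ for infinitely many $m$. By Lemma \ref{div}, both $\tilde Z$ and $\tilde R/\tilde Z$ have total dimension at least $m$. Take a simultaneous limit of the refined flag, of $U$ and of $U'$ at $X_1\oplus\dots\oplus X_s$. By Borel's fixed point theorem we may choose it fixed by the torus which scales the summands. By Lemma \ref{exact} the limit of $\tilde R$ is $\bigoplus R_l$. So the limit of $\tilde Z$ is $\bigoplus V_l$ with $V_l\subseteq R_l$, and $V_l\ne0$ for at least $s/|\alpha|$ indices.

The limits of $U$ and $U'$ are sums of weight spaces. By \eqref{codim}, they contain $\Omega(M_l,M_{l'})$ and $\Omega(R_l,R_{l'})$ respectively for all but $O(s)$ pairs $l\ne l'$. Put $t=n|\alpha|$. By Tur\'an's theorem we find $\varepsilon s$ disjoint sets $I$ of $t+1$ indices which contain no exceptional pair and on which $V_l\ne0$. Here $\varepsilon>0$ is independent of $s$.

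For such a set, $V=\bigoplus_{l\in I}V_l$ is stable under all words on $\bigoplus_{l\in I}R_l$. No non-zero vector of $V$ is killed by all arrows and letters, because the core admits no socle step. So the words do not generate a nilpotent algebra on $V$, and some word of length at most $r=(t+1)^4$ has non-zero trace on $V$. By (N3) and Lemma \ref{trace}, we may take its letters to be induced from the spaces $\Omega(M_l,M_{l'})$. Place these letters cyclically in an $r\times r$ matrix, and add the matrices for all sets $I$. We obtain a matrix $c$ over the limit of $U$ with $|\nu((\bigoplus V_l)^r,c)|\ge\varepsilon s$.

Hence a general $c\in\Mat_r(U)$ satisfies $|\nu(\tilde Z^r,c)|\ge\varepsilon s$. The dual argument gives the same bound for $\tilde R/\tilde Z$. Specializing $c$ to a diagonal matrix and using Lemma \ref{rank}, we see that one of these two numbers is at least $rm|\alpha_0|-o(m)$. Their sum therefore exceeds $rm|\alpha_0|$ for some $m$. This contradicts Lemma \ref{bound}.
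\end{proof}

\begin{pro}\label{core}
If $q(\alpha)\ge0$, then $\rho=0$. If $q(\alpha)<0$, then $q(\rho)=q(\alpha)$, and $\Hom(R_1,R_2)=0$ at every level in $\cL$.
\end{pro}
\begin{proof}
Let $Z(X)$ be spanned by the images of the words which end in $R(X)$, run through a generic tuple, and have a letter in $\cN$. As for top steps, it suffices to use a bounded number of fresh modules. So $Z$ is an invariant subfamily. Suppose that $Z=R$. For large $r$, the nilpotent ideal given by Lemma \ref{trace} then maps $R_1\oplus\dots\oplus R_r$ onto itself. Hence $R=0$.

If $q(\alpha)\ge0$, every letter lies in $\cN$. So $Z=R$, and $R=0$.

If $q(\alpha)<0$, then $R\ne0$ by (N1) and (N3). At a large level, Lemma \ref{simple} gives $Z=0$, that is, $\cN=0$. By (N2), a homomorphism $R_1\to R_2$ kills the images of the spaces $\Omega(R_3,R_1)$. These generate $R_1$, so the homomorphism is zero. Now (N1) and (N3) give
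\[-n^2q(\rho)=\dim\Omega(R_2,R_1)=-n^2q(\alpha).\]
The other levels follow from \eqref{prop}.
\end{proof}

\subsection{Gluing the simple representations back}
We know that the general indecomposable of level $n\in\cL$ has a flag of type $nd$. It remains to prove that it is the general representation with such a flag, and to pass to all levels.

\begin{lem}\label{finite}
Let $a,b\ge1$.
\begin{enumerate}
\item We have $\dim P_{ad}-\dim\Rep_{ad}=a^2(\kappa+q(\rho))$. Moreover $\dim\Hom_F(M,N)\ge ab\kappa$ for all $M\in\Rep_{ad}$ and $N\in\Rep_{bd}$.
\item For a generic pair of level $n\in\cL$, we have $T(M_1,M_2)=0$ and $\dim\Ext_F(M_1,M_2)=-n^2q(\rho)$.
\item The map $\pi_{ad}$ is generically finite onto its image.
\end{enumerate}
\end{lem}
\begin{proof}
The complex $C_F(M,N)$ maps onto the complex of the layers of dimensions $a\rho$ and $b\rho$. The kernel is filtered by one complex for each step. For a top step this is $C(S_i^r,N')$, where $N'$ is the subquotient of $N$ before the step. By Lemma \ref{peel}(1) and Proposition \ref{core}, the Euler characteristics of these complexes add up to $ab\kappa$. This gives (1).

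It follows that $\Hom_F(M_1,M_2)=\Hom(M_1,M_2)$ and $\dim\Ext_F(M_1,M_2)=-n^2q(\rho)$. If $q(\alpha)\ge0$, this dimension is zero. If $q(\alpha)<0$, Lemma \ref{exact} shows that the image of $\Ext_F$ in $\Ext$ contains the annihilator of $\cN^0$, which has the same dimension. Now (2) follows from \eqref{les}.

Suppose that the general fibre of $\pi_{ad}$ has positive dimension. By Lemma \ref{scale}(2), every component of every fibre of $\pi_{asnd}$ has dimension at least $s^2$. But by (2), the tangent space at the direct sum of the flags of $M_1,\dots,M_{as}$ has dimension $as\dim T(M_1,M_1)$. This is impossible for large $s$.
\end{proof}

\begin{lem}\label{noreal}
Let $q(\alpha)<0$ and $a\ge1$, or let $q(\alpha)=0$ and $a=1$. Then no indecomposable summand of the general member of $\Rep_{ad}$ has a real root as dimension vector.
\end{lem}
\begin{proof}
Suppose the contrary. Such a summand is unique up to isomorphism, and it has finitely many flags of its type by Lemma \ref{finite}(3). So the general member has a fixed summand $Y\ne0$ with a fixed flag. Choose $n\in\cL$ divisible by $a$. By Lemma \ref{scale}(1), $Y$ is a summand of the general member of $\Rep_{nd}$.

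If $q(\alpha)<0$, let $m=sn\in\cL$ be large and let $\tilde M$ be generic of level $m$. If $q(\alpha)=0$, let $m=s$ be large and put $\tilde M=M_1\oplus\dots\oplus M_s$. Regard $\tilde M$ with its flag as a point of $\Rep_{md}$, and let $\Sigma$ be the closure over $k$ of its $P_{md}$-orbit. This is an irreducible variety. It contains $M_1\oplus\dots\oplus M_s$, by Lemma \ref{exact} in the first case, and hence $M_1^s$. It has at least $-m^2q(\alpha)$ parameters, and \eqref{end} holds in both cases. By Lemma \ref{finite}(1), $\Sigma$ has codimension $O(s)$ in $\Rep_{md}$.

Let $L,L'$ be generic points of $\Rep_{nd}$, independent of each other and of the previous choices. The pairing $\tr(fg)$ on $\Hom(N,L)\times\Hom(L,N)$ is non-zero exactly if $N$ and $L$ have a common non-zero summand. So it vanishes at the generic point of $\Sigma$. By Lemma \ref{finite}(1), both spaces have dimension at least $sn^2\kappa$ for all $N\in\Sigma$. Equality holds at $M_1^s$, as we see by specializing $L$ to $M_2$. Thus they form vector bundles near $M_1^s$, and the pairing vanishes on a neighbourhood of $M_1^s$ in $\Sigma$.

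For an $s\times s$ matrix $u$ put
\[N(u)=M_1\otimes1+(L'-M_1)\otimes u\in\Rep_{md}.\]
For a scalar variable $z$, the representation $M_1+z(L'-M_1)$ has the summand $Y$. So there are homomorphisms $f(z)$ and $g(z)$ between it and $L$, polynomial in $z$, such that $\phi(z)=\tr f(z)g(z)$ is non-zero. Substituting $u$ for $z$ gives homomorphisms between $N(u)$ and $L^s$. Hence the entries of $\phi(u)$ are values of the pairing for $N(u)$. It follows that $\phi(u)=0$ for all $u$ near $0$ with $N(u)\in\Sigma$.

These matrices $u$ form a non-empty set of codimension $O(s)$. But the matrices annihilated by $\phi$ form finitely many conjugacy classes, each of codimension at least $s^2/\deg\phi$. Since $\phi$ does not depend on $s$, this is a contradiction.
\end{proof}

We can now answer Question \ref{q1}.

\begin{thm}\label{main}
Let $\alpha$ be an indivisible root. There is a type
\[d=(r_1e_{i_1},\dots,r_ue_{i_u},\ \rho,\ r_{u+1}e_{i_{u+1}},\dots,r_ve_{i_v})\]
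with sum $\alpha$ which has the following properties.
\begin{enumerate}
\item If $q(\alpha)\ge0$, then $\rho=0$ and $\cS_\alpha=G_\alpha\cdot\Rep_d$.
\item If $q(\alpha)<0$, then $\rho$ is a Schur root in the Weyl group orbit of $\alpha$, and $\cS_{a\alpha}=G_{a\alpha}\cdot\Rep_{ad}$ for every $a\ge1$. The general indecomposable of dimension $a\alpha$ has exactly one flag of type $ad$. Its layer of dimension $a\rho$ is a general representation, and determines it up to isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
We take the type $d$ constructed above. If $\alpha$ is real, then $M_1\cong M_2$. By Lemma \ref{finite}(2) the isomorphism respects the flags, and $\Ext_F(M_1,M_1)=0$. So the indecomposable has an open orbit in $\Rep_d$, as required.

Let $\alpha$ be imaginary, with $a=1$ if $q(\alpha)=0$. Write $ad=\sum_jd^j$ with as many non-zero terms as possible such that $P_{ad}\times\prod_j\Rep_{d^j}\to\Rep_{ad}$ is dominant. Let $\alpha^j$ be the sum of $d^j$, and let $\rho^j$ be its entry in the position of $\rho$. Each $\pi_{d^j}$ is generically finite, because $\pi_{ad}$ is. By maximality, the general member of $\Rep_{d^j}$ is therefore indecomposable. By Lemma \ref{noreal}, $\alpha^j$ is imaginary.

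If $\rho^j\ne0$, then $\Rep_{d^j}$ has at least as many parameters as $\Rep_{\rho^j}$, hence at least $p(\rho^j)$. By generic finiteness and Kac's bound, it has at most $p(\alpha^j)$. So $q(\rho^j)\ge q(\alpha^j)$, and this also holds if $\rho^j=0$. Dominance forces the extensions between general representations of dimensions $\rho^j$ and $\rho^l$ to vanish for $j\ne l$. Thus $\Sc{\rho^j}{\rho^l}\ge0$. By Proposition \ref{core},
\[q(a\alpha)=q(a\rho)\ge\sum_jq(\rho^j)\ge\sum_jq(\alpha^j)\ge q(a\alpha),\]
where the last step uses $(\alpha^j,\alpha^l)\le0$. Hence $(\alpha^j,\alpha^l)=0$ for $j\ne l$. Move $a\alpha$ into $F(Q)$ by the Weyl group. The $\alpha^j$ stay positive, and Lemma \ref{kac} shows that there is only one of them. So the general member of $\Rep_{ad}$ is indecomposable.

If $q(\alpha)=0$, the closed set $G_\alpha\cdot\Rep_d$ contains $\cS_\alpha$, and its general member has a lift. The two sets are therefore equal.

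Let $q(\alpha)<0$. Since $p(a\rho)=p(a\alpha)$, the parameter count above consists of equalities. Thus $G_{a\alpha}\cdot\Rep_{ad}=\cS_{a\alpha}$ by Lemma \ref{top}. The space $\Rep_{a\rho}$ has exactly $p(a\rho)$ parameters, so $a\rho$ is a Schur root. Finally, the linear surjection $\Rep_{ad}\to\Rep_{a\rho}$ preserves the number of parameters. So the preimage of a general orbit contains a dense orbit.

At a level $n\in\cL$, the flag of a generic $M$ was defined without reference to the lift $y$. It is therefore a rational section of the generically finite map $\pi_{nd}$ over $\cS_{n\alpha}$. So $\pi_{nd}$ is birational onto its image. Choosing $n$ divisible by $a$, we get the same for $\pi_{ad}$ from Lemma \ref{scale}(2).

It remains to compare $\alpha_0$ and $\rho_0$. The core at level $m\in\cL$ is now known to be a generic representation of dimension $m\rho$, so it is indecomposable. Lemma \ref{rank} with $\tilde Z=0$ and Lemma \ref{bound} give $m\alpha_0-o(m)\le m\rho_0$. Hence $\alpha_0\le\rho_0$. Since $q(\alpha_0)=q(\rho_0)$, the non-positive numbers $(\alpha_0,\rho_0-\alpha_0)$ and $(\rho_0,\rho_0-\alpha_0)$ add up to zero. Lemma \ref{kac} gives $\alpha_0=\rho_0$.
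\end{proof}

\begin{rem}
Since $Q$ has no oriented cycles, the layer $\rho$ can be split into multiples of the $e_i$ without changing $G_\alpha\cdot\Rep_d$. So the general indecomposable is an iterated general extension of simple representations in case (2) as well. We have no closed formula for $d$. For a given root there are finitely many candidates, and each can be tested by linear algebra over the function field of $\Rep_d$.
\end{rem}

\section{Normal forms and tree modules}
\noindent Schofield \cite{sch2} proved the following statement for Schur roots.

\begin{kor}\label{birat}
Let $\gamma$ be any root with $q(\gamma)<0$, and let $h$ be the greatest common divisor of its entries. Then $k(\cS_\gamma)^{G_\gamma}$ is isomorphic to the field of rational invariants of $p(\gamma/h)$ matrices of size $h\times h$ under simultaneous conjugation. In particular, it is purely transcendental if $h\le4$.
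\end{kor}
\begin{proof}
Theorem \ref{main}(2) for $\alpha=\gamma/h$ gives
\[k(\cS_\gamma)^{G_\gamma}=k(\Rep_{hd})^{P_{hd}}=k(\Rep_{h\rho})^{G_{h\rho}}.\]
The root $\rho$ is indivisible and $p(\rho)=p(\gamma/h)$. Apply Schofield's theorem to $h\rho$.
\end{proof}

The next result answers Question \ref{q2} for general indecomposables.

\begin{thm}\label{normal}
Let $\gamma$ be a root which is not a proper multiple of an isotropic root. There is a coefficient quiver, consisting of a spanning tree and $p(\gamma)$ further arrows, with the following property. If the tree carries the coefficient $1$ and the other arrows carry general coefficients $z=(z_1,\dots,z_{p(\gamma)})$, then the resulting representation $M(z)$ is the general indecomposable of dimension $\gamma$. Moreover,
\[m(M(z))=|\gamma|-\Sc{\gamma}{\gamma}.\]
\end{thm}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{finite}(3), there is a type $d$ such that $\cS_\gamma=G_\gamma\cdot\Rep_d$ and $\Rep_d$ has $p(\gamma)$ parameters. There are only finitely many coefficient quivers. So by Lemma \ref{sparse}, one with at most $|\gamma|-1+p(\gamma)$ arrows occurs in the general $P_d$-orbit. It is connected, and rescaling the basis normalizes the coefficients on a spanning tree.

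The same normalization shows that the indecomposables whose coefficient quiver has fewer arrows depend on fewer than $p(\gamma)$ parameters. They are therefore not dense in $\cS_\gamma$.
\end{proof}

The excluded roots have to be excluded, as the example of the Kronecker quiver in \cite[Section 2.5]{wei2} shows. They are reached by substituting a Jordan block for the parameter.

\begin{pro}
Let $\alpha$ be an indivisible isotropic root, and let $M(z)=x+z\eta\in\Rep_d$ be the family of Theorem \ref{normal}. Let $u$ be a Jordan block of size $n$ with general eigenvalue $z$. Then $M(u)=x\otimes1+\eta\otimes u$ is indecomposable of dimension $n\alpha$.
\end{pro}
\begin{proof}
By generic smoothness, $T(M(z),M(z))=0$, and $\eta$ spans the line $\Ext_F(M(z),M(z))$. Since $M(u)$ is an iterated self-extension of $M(z)$, its endomorphisms respect the flag. Regard $\Ext_F(M(z),M(z'))$ as a module over the local ring of $k[z']$ at $z$. It is generated by $\eta$, and $(z'-z)\eta$ is the coboundary of the identity. Hence $\Ext_F(M(z),M(u))$ is one-dimensional.

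If $M(u)$ is decomposable, it therefore has a summand $Y\ne0$ with $\Ext_F(M(z),Y)=0$. Then $\Ext_F(Y,Y)=0$. There are only finitely many such $Y$, so $M(u)$ and $M(u')$ have a common summand for two independent general eigenvalues. But the spaces of homomorphisms between them have the minimal dimension $n^2\kappa$. The trace pairing on these spaces vanishes for general matrices $u,u'$, and hence also for our Jordan blocks. This is a contradiction.
\end{proof}

For a real root there are no parameters, and Theorem \ref{normal} gives a tree module. Applied to the universal cover, this case yields tree modules for imaginary roots. We use the lifting of reflections from \cite[Section 2.5]{wei2}. The idea of using thin representations of the cover goes back to Ringel's treatment of the Kronecker quivers \cite{rin4}.

\begin{thm}\label{tree}
Let $\gamma$ be an imaginary root such that no two vertices in the support of $\gamma_0$ are joined by exactly one arrow. Then there are at least two non-isomorphic indecomposable tree modules of dimension $\gamma$. In particular, Ringel's conjecture holds for all roots of every quiver in which adjacent vertices are joined by at least two arrows.
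\end{thm}
\begin{proof}
Put $\delta=\gamma_0$, and let $m_{ij}$ be the number of arrows between $i$ and $j$. For $j$ in the support of $\delta$, let $i$ run through its neighbours in the support. The sum $\sum_im_{ij}\delta_i$ is at least $2\delta_j$ and at least $2\sum_i\delta_i$. Hence
\begin{equation}\label{slots}
\sum_im_{ij}\delta_i\ge\delta_j+\sum_i\delta_i.
\end{equation}

Let $\Gamma$ be a maximal subtree of the universal cover $\tilde Q$ having $\beta_j\le\delta_j$ vertices over each $j$. We claim that $\beta=\delta$. If $\beta_j<\delta_j$, then every vertex over $j$ which is adjacent to $\Gamma$ lies in $\Gamma$. Since the support of $\delta$ is connected, $\beta$ is positive on it. Suppose that $\beta_j<\delta_j$. Then $\beta_i=\delta_i$ for all neighbours $i$, for otherwise $m_{ij}\ge2$ would make $\Gamma$ infinite. So $\Gamma$ has $\sum_im_{ij}\delta_i$ arrows at the vertices over $j$. They form a forest on at most $\beta_j+\sum_i\delta_i$ vertices, which contradicts \eqref{slots}.

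Next we find a second such tree. Let $n_a$ be the number of arrows of $\Gamma$ over $a$. If $n_a\ne n_b$ for two parallel arrows, we interchange $a$ and $b$. Otherwise, choose a leaf of $\Gamma$, say over $j$, whose arrow lies over $a$. By \eqref{slots} and the same count, there is an arrow $b$ between $j$ and some $i$ with $n_b<\delta_i$. Since parallel arrows have equal numbers, we may take $b\ne a$. We detach the leaf and reattach it by an arrow over $b$. In either case the numbers $n_a$ change. So the two trees are not related by a covering transformation.

The characteristic functions of the two trees are real roots of $\tilde Q$ lying over $\delta$. Each simple reflection $s_i$ lifts to the product of the reflections at all vertices over $i$, and this product commutes with the covering transformations. We thus obtain two real roots over $\gamma$ which are not translates of each other. Their indecomposables are tree modules, by Theorem \ref{normal} applied to their supports. By \cite[Lemma 3.5]{gab}, their push-downs to $Q$ are indecomposable and non-isomorphic. The push-downs have the same coefficient quivers.
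\end{proof}

\section{A remark on the remaining cases of Ringel's conjecture}
\noindent One would like to set $z=0$ in Theorem \ref{normal} and obtain an indecomposable tree module for every root. Our arguments do not control this point. The following example illustrates Theorem \ref{main}, and shows that all tree modules may lie outside the open set on which the flag is unique.

\begin{ex}
Let $Q$ have the double arrows $1\rightrightarrows2\rightrightarrows4$ and $1\rightrightarrows3\rightrightarrows4$. Put $\rho=(1,1,1,1)$ and $\alpha=s_2s_3(\rho)=(1,3,3,1)$, so that $p(\alpha)=5$. A general representation of dimension $\alpha$ has the summands $S_2$ and $S_3$, so $\alpha$ is not a Schur root.

For $i=2,3$, the incoming and outgoing arrows at $i$ give maps $k^2\to k^3\to k^2$. Call their composite $\varphi_i$. Let $d=(e_2,e_3,\rho,e_2,e_3)$. For a general point of $\Rep_d$, the first map is injective, the second is surjective, and $\varphi_i$ has rank one. Such representations are indecomposable, and they are classified by $(\varphi_2,\varphi_3)$ up to a common scalar. This gives $3+3-1=5$ parameters, so $\cS_\alpha=G_\alpha\cdot\Rep_d$.

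Rescaling the arrows of $Q$ does not change the isomorphism class of a tree module. Rescaling the two arrows from $1$ to $2$ changes the ratio of $\varphi_2$ and $\varphi_3$. Hence every tree module of dimension $\alpha$ has $\varphi_2=0$ or $\varphi_3=0$. If it lies in $\cS_\alpha$, it therefore has infinitely many flags of type $d$.
\end{ex}

In this example the tree modules are supplied by Theorem \ref{tree}. If $Q$ is itself a tree, the universal cover gives nothing new. A proof of the full conjecture along these lines would require a description of the indecomposables over which $\pi_d$ is not finite.

\end{document}
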